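\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{res}[theorem]{Result}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm (\alph{enumi})}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathsf{Q}^+}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{On the threshold for non-trivial tight sets\\ of hyperbolic quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavrilyuk showed that the parameter $x$ of a tight set of $\Q(2n+1,q)$ and the number $w$ of
its points in a generator satisfy a quadratic congruence modulo $q+1$.
Put $N=q^{n+1}$. We prove that for $x\le N^{3/8}-20N^{5/16}$ the congruence lifts to an equation
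over the integers, because the tight set is then a disjoint union of generators.
In odd rank, this excludes every $x>2$ in that range.
Both the exponent $3/8$ and the leading coefficient $1$ are best possible.
We also bound $w$ for tight sets without generators, and we show that all parameters occur
when the rank is a power of two.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, $n\ge 1$ and $V:=\F_q^{2n+2}$. Equip $V$ with the quadratic form
$f(v):=v_0v_1+\cdots+v_{2n}v_{2n+1}$ and its polar form $b$, and write $\perp$ for orthogonality
with respect to $b$. The subspaces of $\PG(2n+1,q)$ on which $f$ vanishes make up the
{\bf hyperbolic quadric} $\mathsf{Q}=\Q(2n+1,q)$ of {\bf rank} $n+1$. The maximal ones are its
{\bf generators}. We put $\theta_k:=(q^{k+1}-1)/(q-1)$ and
\[
N:=q^{n+1},
\]
so that a generator consists of $\theta_n$ points, or of $N$ vectors.

A set $\T$ of points of $\mathsf{Q}$ is {\bf tight} with {\bf parameter} $x$ if
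\begin{equation}\label{eq-tight}
|\T|=x\theta_n\quad\text{and}\quad
|P^{\perp}\cap\T|=q^n|\{P\}\cap\T|+x\theta_{n-1}\ \text{ for all points $P$ of $\mathsf{Q}$}.
\end{equation}
This is equivalent to the extremal property by which Payne \cite{Payne} and Drudge \cite{D}
defined these sets. For $n=2$ they correspond to the Cameron--Liebler line classes of $\PG(3,q)$.
A disjoint union of $x$ generators is tight with parameter $x$, and the whole quadric is tight
with parameter $q^n+1$. The basic problem is to decide which $x$ occur. The following necessary
condition is due to Gavrilyuk and Metsch \cite{GM} for $n=2$, and to Gavrilyuk \cite{G} in general.

\begin{res}\label{res-G}
If $\T$ is a tight set of $\Q(2n+1,q)$ with parameter $x$, $G$ is a generator and $w:=|G\cap\T|$,
then
\[
\binom{x}{2}+w(w-x)\equiv 0\mod q+1\quad(n\text{ even}),\qquad
w(w-x)\equiv 0\mod q+1\quad(n\text{ odd}).
\]
\end{res}

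For even $n$, this leaves open, among others, all $x\equiv 0,1,2\pmod{2(q+1)}$.
For odd $n$, it leaves open all $x$.

More is known for small $x$. Beukemann and Metsch \cite{BM} showed that $\T$ is a disjoint union
of generators if $n\le 3$ and $x\le q$, or if $n\ge 4$, $q\ge 71$ and $x\le q-1$.
For $n=2$, a bound of order $q^{4/3}$ by Metsch \cite{M14} was recently improved by Xiang, Yan and
Zou \cite{XYZ}, who excluded $2<x\le\frac{19}{100}(q+1)^2$.
A bound that grows with the rank can be read off from the theory of nets.
A tight set yields a strongly regular graph (see \cite{BKLP}) with the parameters of a net of order
$N$ and degree $x$. By Metsch's improvement \cite{M91} of Bruck's theorem \cite{Bruck}, such a graph
comes from a net if $x\le cN^{1/3}$ for a suitable constant $c>0$; see \cite{KLMP,Fur} for recent
work on this theorem.

Our main result adds two inequalities to Result \ref{res-G}.

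\begin{theorem}\label{theo-main}
Let $\T$ be a non-empty tight set of $\Q(2n+1,q)$ with parameter $x$ that contains no generator.
Then
\begin{equation}\label{eq-main-x}
x>N^{3/8}-20N^{5/16},
\end{equation}
and, for every generator $G$, the number $w:=|G\cap\T|$ satisfies
\begin{equation}\label{eq-main-w}
(q-1)w<3x\sqrt{N}.
\end{equation}
\end{theorem}

Below this threshold, the congruences of Result \ref{res-G} become equations.

\begin{corollary}\label{coro-main}
A tight set $\T$ of $\Q(2n+1,q)$ with parameter $x\le N^{3/8}-20N^{5/16}$ is a disjoint union of
$x$ generators. For every generator $G$ there is an integer $w_0\equiv|G\cap\T|\pmod{q+1}$ with
\[
\binom{x}{2}+w_0(w_0-x)=0\quad(n\text{ even}),\qquad w_0(w_0-x)=0\quad(n\text{ odd}).
\]
In particular, $x\le 2$ if $n$ is even.
\end{corollary}

The main term in Eq. (\ref{eq-main-x}) is exact, and Eq. (\ref{eq-main-w}) is sharp up to the
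constant.

\begin{theorem}\label{theo-sharp}
Suppose that $4$ divides $n+1$ and $q^{(n+1)/4}$ is a square; this holds for all $q$ if $8$
divides $n+1$. Then $\Q(2n+1,q)$ has a tight set with parameter $x=N^{3/8}+1$ that contains no
generator and meets some generator in $x(\sqrt{N}-1)/(q-1)$ points.
\end{theorem}

Thus, in these ranks, the least parameter of a tight set that is not a disjoint union of generators
is $(1+o(1))N^{3/8}$, whether it is $q$ or $n$ that tends to infinity.
The examples are not new. They are forms of the half-spin variety behind the rank $3$ graph
$VD_{5,5}$ (see \cite{BVM}, and \cite{FX} for tight sets arising from groups with two orbits).
We give a direct verification that does not use this identification.

For odd $n$ and even $q$, the quadric has a partition into generators \cite{Dye}, so that
Result \ref{res-G} cannot be strengthened to a restriction on $x$ alone.
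For infinitely many odd $n$, we prove the same for all $q$.

\begin{theorem}\label{theo-all}
If $n+1$ is a power of $2$, then $\Q(2n+1,q)$ has a tight set with parameter $x$ for every
$x\in\{0,1,\ldots,q^n+1\}$.
\end{theorem}

The proof of Theorem \ref{theo-main} counts copies of $K_5$ minus an edge in the graph
mentioned above. An eigenvalue argument shows that there are many of them. The Fourier transform
turns their number into the number of triangular prisms, which we bound from above.
This step is an instance of the planar duality for translation schemes, see \cite{J,LTTW}.
The preliminary estimates on cliques are in the spirit of \cite{Bruck,M91}; cliques of size about
$x\sqrt N$ also appear in \cite{Fur}.

We note the limits of these results. The modulus in Result \ref{res-G} is unchanged, and
Eq. (\ref{eq-main-x}) has content only for $N>20^{16}$. We have not been able to replace it by the
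exact bound $x\ge N^{3/8}+1$. For $n=2$ it is much weaker than \cite{XYZ}, and for even $n\ge 4$ we
do not know whether $3/8$ is the right exponent.

\section{The proof of Theorem \ref{theo-main}}

We use the following standard facts \cite{pps}.

\begin{res}\label{res-pps}
\begin{enumerate}
\item A set of pairwise orthogonal singular vectors lies in a generator.
\item The generators of $\Q(2n+1,q)$ fall into two classes. Two generators are in the same class
if and only if their intersection has even codimension in each of them. A hyperplane of a generator
lies in exactly one generator of each class.
\item {\rm (Triality)} There is a bijection from either class $\mathcal{G}$ of generators of
$\Q(7,q)$ onto the points of a second copy of $\Q(7,q)$ with the following properties. The members
of $\mathcal{G}$ on a given point are mapped onto a generator. The lines of the second copy are
the images of the sets of $q+1$ members of $\mathcal{G}$ on a given line.
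\end{enumerate}
\end{res}

Fix a non-trivial additive character $\psi$ of $\F_q$. For a function $\varphi$ on $V$, put
\[
\widehat{\varphi}(v):=\frac1N\sum_{u\in V}\varphi(u)\psi(b(u,v)).
\]
As $|V|=N^2$, this transform is unitary. It takes a convolution $\varphi*\varphi'$ to
$N\widehat{\varphi}\widehat{\varphi'}$, and the constant $1$ to $N\delta$, where $\delta$ is the
characteristic function of $\{0\}$.

Given a set $\T$ of points of $\mathsf{Q}$ and an integer $x\ge0$, define the {\bf weight function}
$\mu$ on $V$ by $\mu(0):=x$, $\mu(v):=1$ if $v$ spans a point of $\T$, and $\mu(v):=0$ otherwise.
Put $m:=x(x-1)$, so that $\mu^2=\mu+m\delta$.

\begin{lemma}\label{lemma-fourier}
The set $\T$ is tight with parameter $x$ if and only if $\widehat{\mu}=\mu$. In this case
\begin{equation}\label{eq-conv}
\mu*\mu=N\mu+m,
\end{equation}
and the matrix $(\mu(u-v))_{u,v\in V}$ is positive semidefinite.
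\end{lemma}
\begin{proof}
We have $N\widehat{\mu}(0)=x+(q-1)|\T|$ and $N\widehat{\mu}(v)=x-|\T|+q|v^{\perp}\cap\T|$ for
$v\ne0$. Since $\theta_n=q\theta_{n-1}+1$, Eq. (\ref{eq-tight}) says precisely that $\widehat{\mu}$
and $\mu$ agree wherever $f$ vanishes. As $\mu$ is zero elsewhere and the transform is unitary, this
is equivalent to $\widehat{\mu}=\mu$. Then both sides of Eq. (\ref{eq-conv}) have the transform
$N\mu+mN\delta$, and the eigenvalues $N\widehat{\mu}(v)$ of the matrix are non-negative.
\end{proof}

From now on, $\T$ is as in Theorem \ref{theo-main}. Let $X$ be the set of non-zero vectors with
$\mu(v)=1$, and let $\Gamma$ be the graph on $V$ in which $u$ and $v$ are adjacent if $u-v\in X$.
By Eq. (\ref{eq-conv}), two distinct non-adjacent vertices have $m$ common neighbours, and two
adjacent vertices have $\lambda:=N+m-2x$ common neighbours. Put $\omega:=\sqrt{2mN}$.

\begin{lemma}\label{lemma-clique}
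Every clique of $\Gamma$ has at most $\omega$ vertices. In particular, $x\ge2$.
\end{lemma}
\begin{proof}
Suppose that $K$ is a maximal clique of size $s>\omega$. After a translation, $0\in K$.
The elements of $K$ and their differences are singular, so $K$ lies in a generator $G$.
A vertex outside $K$ is non-adjacent to some vertex of $K$, and hence has at most $m$ neighbours
in $K$.

Let $H:=\{g\in G: K+g=K\}$. For $g\in G\setminus H$, the clique $K+g$ has a vertex outside $K$,
whence $|K\cap(K+g)|\le m$. Therefore
\[
s^2=\sum_{g\in G}|K\cap(K+g)|\le |H|s+mN<|H|s+s^2/2 .
\]
Since $K$ is a union of cosets of $H$ and $|H|>s/2$, we get that $K=H$ is an additive group.

The group $K^{\circ}:=\{v:\psi(b(u,v))=1\text{ for all }u\in K\}$ contains $K$ and has order
$N^2/s$. Poisson summation and $\widehat{\mu}=\mu$ give
$\sum_{K^{\circ}}\mu=(N/s)\sum_K\mu$. The sum of $\mu$ over a coset $v+K\ne K$ is the number of
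neighbours of $v$ in $K$. Thus
\[
\Big(\frac Ns-1\Big)s\le\Big(\frac Ns-1\Big)\sum_K\mu\le m\Big(\frac{N^2}{s^2}-1\Big).
\]
If $s<N$, this yields $s^2\le m(N+s)\le\omega^2$. If $s=N$, then $\T$ contains $G$. Both are
impossible.
\end{proof}

For $e\in X$, let $\Lambda_e$ be the graph induced on the common neighbours of $0$ and $e$.
We write $t_+:=\max(t,0)$.

\begin{lemma}\label{lemma-density}
Suppose that $x^2\le N$.
\begin{enumerate}
\item A set of $d$ vertices contains at least $\frac12(d-\omega)_+^2$ ordered pairs of distinct
non-adjacent vertices.
\item For $e\in X$, the average valency of $\Lambda_e$ is at most $\omega+\sqrt{2m\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a vertex $u$ of the set, let $k(u)$ be the number of its other vertices that are not
adjacent to $u$. If $u\ne v$ are non-adjacent, then $k(u)+k(v)\ge d-m$. So the vertices with
$k(u)<(d-m)/2$ form a clique. At least $d-\omega$ vertices therefore have $k(u)\ge(d-m)/2$, and
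(a) follows from $m\le\omega$.

(b) Apply (a) to the neighbourhood in $\Lambda_e$ of each vertex $c$, of size $d_c$ say.
Every non-adjacent pair is counted at most $m$ times, so $\sum_c(d_c-\omega)_+^2\le2m\lambda^2$.
Now (b) follows by convexity.
\end{proof}

This already gives Eq. (\ref{eq-main-w}), which is trivial if $x^2>N$. Indeed, let $x^2\le N$ and
consider the $d=(q-1)w+1$ vectors of $G$ with $\mu(v)>0$. By Eq. (\ref{eq-conv}), each $a\in G$ with
$\mu(a)=0$ is the difference of at most $m$ ordered pairs of them. Hence
$\frac12(d-\omega)_+^2\le mN$, that is, $d\le2\omega<3x\sqrt N$.

To prove Eq. (\ref{eq-main-x}), we put $\eps:=N^{-1/16}$ and assume, for a contradiction, that
\begin{equation}\label{eq-assume}
x\le(1-20\eps)N^{3/8}.
\end{equation}
Then $\eps<1/20$, and we shall freely use that
\[
m\le x^2\le\eps^4N,\qquad x^5\le\eps^2N^2,\qquad x^7\le\eps^6N^3 .
\]
Let $\alpha$ be the characteristic function of $X\cup\{0\}$ and $\beta:=1-\alpha$. Note that
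$\alpha\le\mu$. With all variables ranging over $V$, define
\[
\tau(u,v):=\sum_y\mu(y)\mu(y-u)\mu(y-v),\qquad \Delta(u,v):=\mu(u)\mu(v)\mu(u-v),
\]
and, for $j=0,1,2$,
\[
S_j:=\sum_{u,v}\Delta(u,v)\tau(u,v)^j,\qquad
R_j:=\sum_{u,v}\mu(u)\mu(v)\beta(u-v)\tau(u,v)^j .
\]
Thus $S_0$, $S_1$ and $S_2$ are weighted counts of triangles, of $K_4$ and of $K_5$ minus an edge.
We also need $\nu_e(u):=\mu(u)\mu(u-e)$ and the auxiliary sums
\begin{gather*}
U:=\sum_{u,v}\mu(u)\mu(v)\tau(u,v),\qquad J:=\sum_{u,v}\mu(u)^2\mu(v)^2\mu(u-v),\\
\Phi_e:=\sum_{u,v}\nu_e(u)\nu_e(v)\mu(u-v)^2 .
\end{gather*}

\begin{lemma}\label{lemma-estimates}
The following hold.
\begin{enumerate}
\item $S_0\le(1+2\eps^4)xN^2$, $\ xN^3\le U\le(1+4\eps^4)xN^3$, and $J\le2xN^2$.
\item $\Phi_e\le3\eps^2N^2$ for every $e\in X$.
\item $R_1\ge(1-4\eps^2)xN^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\sum\mu=xN$, and for $j=2,3$ the sum $\sum\mu^j=x(N-1)+x^j$ lies between $xN$ and
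$(1+\eps^4)xN$. By Eq. (\ref{eq-conv}) and $\mu^2=\mu+m\delta$,
\[
S_0=\sum\mu\,(N\mu+m),\qquad U=\sum\mu\,(N\mu+m)^2,\qquad J=S_0+2m\sum\mu^2+m^2x ,
\]
and the bounds follow.

(b) The function $\nu_e$ equals $1$ on $\Lambda_e$, equals $x$ at $0$ and at $e$, and vanishes
elsewhere. Since $\lambda\le1.001N$, Lemma \ref{lemma-density}(b) shows that the pairs of distinct
vertices of $\Lambda_e$ contribute at most
$\lambda(\omega+\sqrt{2m\lambda})\le2.9\,xN^{3/2}\le2.9\,\eps^2N^2$.
The other pairs contribute $x^2(\lambda+2x^2)+4x\lambda+2x^2\le4x^2N\le0.1\,\eps^2N^2$.

(c) We can write $S_1=\sum_e\mu(e)\sum_{u,v}\nu_e(u)\nu_e(v)\mu(u-v)$. Hence
\[
S_1\le\sum_{e\in X}\Phi_e+xJ\le3\eps^2xN^3+2x^2N^2\le4\eps^2xN^3 .
\]
As $1\le\mu+\beta$, we have $R_1\ge U-S_1$.
\end{proof}

We now bound $S_2$ from below. Put
\[
A:=x^5N^2,\qquad B:=N^5/x^3 .
\]

\begin{lemma}\label{lemma-lower}
One has $S_2\ge A+(1-13\eps^2)B$ and $mR_2\le1.02\,\eps^2NS_2$.
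\end{lemma}
\begin{proof}
Let $a$ range over the $L$ vectors with $\mu(a)=0$, where $N^2-xN\le L\le N^2$. Let $M_a$ be the
principal submatrix of $(\mu(u-v))$ on the $m$ common neighbours of $0$ and $a$. Its row indexed by
$u$ has sum $\tau(a,u)$. After a translation, $R_j$ is the sum of the $j$-th powers of the row sums
of all the matrices $M_a$. In particular, $R_0=mL$.

Expand $\tau(u,v)^2$ in $S_2$ as a sum over two vertices $y,y'$, and translate $y$ to $0$.
Keeping only the terms with $\mu(y'-y)=0$, we obtain
\[
S_2\ge\sum_a\tr M_a^3 .
\]
The matrix $M_a$ is positive semidefinite with trace $xm$, and its largest eigenvalue $\rho_a$ is at
most $x+m-1$. The other $m-1$ eigenvalues thus have sum at least $(x-1)(m-1)$, and by convexity
\[
\tr M_a^3\ge\rho_a^3+(m-1)(x-1)^3 .
\]
Applying $M_a$ to the all-one vector shows that $\sum_a\rho_a\ge R_1/m$ and
$\sum_a\rho_a^2\ge R_2/m$. By Chebyshev's sum inequality,
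\begin{equation}\label{eq-cheb}
S_2\ge\frac{R_1R_2}{m^2L}+L(m-1)(x-1)^3 .
\end{equation}
Together with Lemma \ref{lemma-estimates}(c), this gives
\[
mR_2\le \frac{m^3L}{R_1}\,S_2\le\frac{x^5}{0.99N}\,S_2\le1.02\,\eps^2NS_2 .
\]

By the Cauchy--Schwarz inequality, $R_2\ge R_1^2/(mL)$. So the first term on the right of
Eq. (\ref{eq-cheb}) is at least $R_1^3/(x^6N^4)\ge(1-12\eps^2)B$. The second term is at least
\[
A\Big(1-\frac xN\Big)\Big(1-\frac2x\Big)\Big(1-\frac1x\Big)^3\ge A-\frac{6A}{x}\ge A-6\eps^6B ,
\]
and the lemma follows.
\end{proof}

Let $\Pi$ be the weighted count of triangular prisms. That is, $\Pi$ is the sum, over all maps from
the six vertices of the prism to $V$ taken up to translation, of the product of the values of $\mu$
on the differences along the nine edges.

\begin{lemma}\label{lemma-dual}
One has $\Pi=NS_2$.
\end{lemma}
\begin{proof}
Substitute $\mu(u-v)=N^{-1}\sum_y\mu(y)\psi(b(u-v,y))$ in $\Delta(u,v)$ and use $\widehat{\mu}=\mu$
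twice more. This gives
\begin{equation}\label{eq-star}
\sum_{u,v}\Delta(u,v)\psi\big(b(v,t)-b(u,s)\big)=N\tau(s,t)\qquad(s,t\in V).
\end{equation}
Place the two triangles of the prism at $(0,u,v)$ and $(y,y+u',y+v')$. Summing over $y$, and then
applying Eq. (\ref{eq-star}) three times, we find
\begin{align*}
\Pi&=\sum_{u,v,u',v'}\Delta(u,v)\Delta(u',v')\,\tau(u-u',v-v')\\
&=\frac1N\sum_{s,t}\Delta(s,t)\Big|\sum_{u,v}\Delta(u,v)\psi\big(b(v,t)-b(u,s)\big)\Big|^2=NS_2 .
\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lemma-upper}
One has $\Pi\le mNS_1+m^2U+8\eps NS_2$.
\end{lemma}
\begin{proof}
For $p=(p_0,p_1,p_2,p_3)\in V^4$, write $\mu_{ij}:=\mu(p_i-p_j)$, define $\alpha_{ij}$ and
$\beta_{ij}$ likewise, and put
\[
\tau_{ijk}:=\sum_y\mu(y-p_i)\mu(y-p_j)\mu(y-p_k),\qquad \pi:=\mu_{01}\mu_{12}\mu_{23}.
\]
All sums over $p$ are taken up to translation. A path $p_0p_1p_2p_3$, together with a vertex joined
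to $p_0,p_1,p_3$ and a vertex joined to $p_0,p_2,p_3$, is a prism. Hence
$\Pi=\sum_p\pi\,\tau_{013}\tau_{023}$.

The automorphism group of the prism is transitive on its six non-edges, which include $p_0p_2$,
$p_1p_3$ and $p_0p_3$. Since $1\le\beta_{02}\beta_{13}+\alpha_{02}+\alpha_{13}$, it follows that
$\Pi\le\Pi_0+2\Pi_1$, where
\[
\Pi_0:=\sum_p\pi\,\beta_{13}\tau_{013}\,\beta_{02}\tau_{023},\qquad
\Pi_1:=\sum_p\pi\,\alpha_{03}\,\tau_{013}\tau_{023}.
\]

We first treat $\Pi_0$. Reversing the path interchanges $\beta_{13}\tau_{013}$ and
$\beta_{02}\tau_{023}$. So $\Pi_0\le\sum_p\pi\,\beta_{02}\tau_{023}^2$ by the Cauchy--Schwarz
inequality. When $\beta_{02}=1$, the sum of $\mu_{01}\mu_{12}$ over $p_1$ equals $m$.
Put $(p_0,p_2,p_3)=(a,0,c)$, drop the factor $\beta_{02}$, expand the square, and sum over $a$ and
$c$. This yields
\[
\Pi_0\le m\sum_{a,c}\mu(c)\tau(a,c)^2
=m\sum_{y,z}\mu(y)\mu(z)\big(N\mu(y-z)+m\big)\tau(y,z)=mNS_1+m^2U .
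\]

It remains to show that $\Pi_1\le4\eps NS_2$. We split $\Pi_1$ by means of
$1\le\beta_{02}+\beta_{13}+\alpha_{02}\alpha_{13}$. Summing first over $p_1$ and over $p_2$,
respectively, and using $\alpha\le\mu$ and $1\le\mu+\beta$, we get
\[
\sum_p\pi\,\alpha_{03}\beta_{02}\tau_{023}^2\le mR_2,\qquad
\sum_p\pi\,\alpha_{03}\tau_{013}^2\le(N+m)S_2+mR_2 .
\]
By the Cauchy--Schwarz inequality, the symmetry of the path and Lemma \ref{lemma-lower}, the parts
of $\Pi_1$ with $\beta_{02}$ and $\beta_{13}$ add up to at most
\[
2\sqrt{mR_2\big((N+m)S_2+mR_2\big)}\le2.1\,\eps NS_2 .
\]

In the part with $\alpha_{02}\alpha_{13}$, put $p=(0,u,v,e)$, so that $e\in X\cup\{0\}$.
The terms with a fixed $e\in X$ add up to at most
\[
\sum_{u,v}\nu_e(u)\nu_e(v)\,\mu(u-v)\,\tau(e,u)\tau(e,v)
\le\Phi_e^{1/2}\sum_u\nu_e(u)\tau(e,u)^2 ,
\]
by the Cauchy--Schwarz inequality with weights $\nu_e(u)\nu_e(v)$. Now
$S_2=\sum_e\mu(e)\sum_u\nu_e(u)\tau(e,u)^2$. So, by Lemma \ref{lemma-estimates}(b), all $e\in X$
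together contribute at most $\sqrt3\,\eps NS_2\le1.8\,\eps NS_2$.

Finally, let $e=0$. If $\mu(u)>0$, then $\tau(0,u)=(N+m)\mu(u)+m\le3N\mu(u)$. These terms therefore
add up to at most $9N^2J\le18xN^4$. As $S_2\ge B/2$ by Lemma \ref{lemma-lower}, this is at most
$36\,\eps^8NS_2\le0.1\,\eps NS_2$. Adding the three bounds gives $\Pi_1\le4\eps NS_2$.
\end{proof}

We can now finish the proof of Theorem \ref{theo-main}. Put $D:=S_2-A$.
By Eq. (\ref{eq-assume}), $A/B=x^8/N^3\le(1-20\eps)^8$. So Lemma \ref{lemma-lower} gives
\begin{equation}\label{eq-AD}
A\le(1-20\eps)^2D,\qquad D>0 .
\end{equation}

Since $\Delta(0,0)=x^3$ and $xN\le\tau(0,0)\le2xN$, the pair $(u,v)=(0,0)$ contributes at most
$2x^4N$ to $S_1$ and at least $A$ to $S_2$. The Cauchy--Schwarz inequality for the other pairs shows
that $S_1\le2x^4N+\sqrt{S_0D}$. By Lemma \ref{lemma-estimates}(a),
\[
mS_1\le\eps^4A+(1+\eps^4)\sqrt{AD},\qquad m^2U/N\le(1+4\eps^4)A .
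\]
Lemmas \ref{lemma-dual} and \ref{lemma-upper} state that $S_2\le mS_1+m^2U/N+8\eps S_2$. Hence
\[
D\le(1+\eps^4)\sqrt{AD}+5\eps^4A+8\eps(A+D).
\]
By Eq. (\ref{eq-AD}), the right-hand side is at most $(1-20\eps+6\eps^4+16\eps)D<D$.
This contradiction proves Eq. (\ref{eq-main-x}), and with it Theorem \ref{theo-main}.

\begin{proof}[Proof of Corollary \ref{coro-main}]
Deleting a generator from a tight set leaves a tight set whose parameter is smaller by one.
So the first claim follows from Theorem \ref{theo-main} by induction on $x$.

Let $w_0$ be the number of the $x$ generators that meet $G$ in odd vector dimension. By
Result \ref{res-pps}(b), these are the ones that belong to one of the two classes. Modulo $q+1$, the
number $\theta_{d-1}$ is $1$ for odd $d$ and $0$ for even $d$, so $|G\cap\T|\equiv w_0$.
If $n$ is odd, disjoint generators are in the same class, and $w_0\in\{0,x\}$.
If $n$ is even, they are in different classes, so $w_0,x-w_0\in\{0,1\}$. Then $x\le2$ and
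$\binom x2+w_0(w_0-x)=\binom{w_0}2+\binom{x-w_0}2=0$.
\end{proof}

\section{The proofs of Theorems \ref{theo-sharp} and \ref{theo-all}}

Both proofs use field reduction, which was applied to tight sets by Kelly \cite{K}.

\begin{proof}[Proof of Theorem \ref{theo-sharp}]
Write $q^{(n+1)/4}=s^2$, so that $N=s^8$. We first work in $\Q(7,s^2)$, which we obtain from the
elliptic quadric $\mathsf{Q}^-(7,s)$ by extending scalars. Call a subspace \emph{real} if it is fixed
by the conjugation $\sigma$ of $\F_{s^2}$ over $\F_s$. The quadric has $(s^2+1)(s^3+1)(s^4+1)$ real
planes and no real generator. A real point of it lies on $(s^2+1)(s^3+1)$ of these planes.

The map $\sigma$ swaps the two generators on a real plane, and hence it swaps the two classes.
So, for every generator $G$, the real subspace $G\cap G^{\sigma}$ is a point or a plane. Fix a class
$\mathcal{G}$, and let $\mathcal{L}$ consist of its members that contain a real plane. These are in
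bijection with the real planes of the quadric. A member of $\mathcal{G}$ has $s^2+s+1$ real points
if it belongs to $\mathcal{L}$, and one real point otherwise.

Let $\T$ be the image of $\mathcal{L}$ under triality. By the previous sentence, its characteristic
function is a linear combination of the characteristic functions of generators and of the whole
quadric. As Eq. (\ref{eq-tight}) is linear, $\T$ is tight, and its size gives $x=s^3+1$.
The generator that corresponds to a real point contains $(s^2+1)(s^3+1)$ points of $\T$, that is,
$x(\sqrt N-1)$ non-zero vectors.

We claim that a line $\ell$ is real if all $s^2+1$ members of $\mathcal{G}$ on $\ell$ belong to
$\mathcal{L}$. Suppose that it is not. Then $\ell$ has at most one real point, and the real subspace
$W:=\langle\ell,\ell^{\sigma}\rangle^{\perp}$ has projective dimension at most $4$. The real planes
of these $s^2+1$ generators lie in $W$. Any two of them meet in a non-empty real subspace, which lies
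in the intersection $\ell$ of the two generators. So they pairwise meet in one and the same point,
and they cover
\[
1+(s^2+1)(s^2+s)=s^4+s^3+s^2+s+1
\]
real points. Thus $W$ is a real $4$-space on the quadric, which is absurd.

A member of $\mathcal{L}$ has only $s^2+s+1$ real lines. By the claim, a point of $\T$ lies on at
most $s^2+s+1<s^4+s^2+1$ lines contained in $\T$. Hence $\T$ contains no generator.

Now regard $\F_{s^2}^8$ as a vector space over $\F_q$, and compose the quadratic form with the trace
to $\F_q$. This gives $\Q(2n+1,q)$. With the character $\psi\circ\Tr$ of $\F_{s^2}$, the two Fourier
transforms coincide. By Lemma \ref{lemma-fourier}, the weight function of $\T$ therefore defines a
tight set of $\Q(2n+1,q)$ with the same parameter and the same graph $\Gamma$. A generator in this
set would be a clique of size $N$ through $0$. Such a clique lies in a generator of $\Q(7,s^2)$, and
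so equals it, which we have excluded. Finally, the generator with $x(\sqrt N-1)$ vectors found above
is also a generator over $\F_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-all}]
We show the following by induction on the rank $r=2,4,8,\ldots$: for $0\le x\le q^{r-1}-1$, some
tight set of $\Q(2r-1,q)$ with parameter $x$ misses two disjoint generators. Adding one or both of
them then gives the last two parameters. For $r=2$, take $x$ lines of a regulus.

Let $r=2d$ and $F:=\F_{q^d}$, and write $x=x_0q^d+j$ with $0\le x_0\le q^{d-1}-1$ and
$0\le j\le q^d-1$. Realize $\Q(2d-1,q)$ on $F\times F$ by the form $(s,t)\mapsto\Tr(st)$, where $\Tr$
is the trace to $\F_q$. By induction and Witt's theorem, it has a tight set with parameter $x_0$ that
misses $F\times0$ and $0\times F$. Let $\mu_0$ be its weight function.

Realize $\Q(4d-1,q)$ on $F^2\times F^2$ by the form $(u,v)\mapsto\Tr(u\cdot v)$. Let $e$ range over
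representatives of the $q^d+1$ one-dimensional $F$-subspaces of $F^2$. Put
$\mu_e(se,v):=\mu_0(s,e\cdot v)$ for $s\in F$, and $\mu_e(u,v):=0$ for $u\notin Fe$.
The sum of $\psi(\Tr(u'\cdot v))$ over the $v$ with $e\cdot v=t$ is $q^d\psi(\Tr(s't))$ if $u'=s'e$,
and it is zero if $u'\notin Fe$. Hence $\widehat{\mu_0}=\mu_0$ implies $\widehat{\mu_e}=\mu_e$.

Let $\chi$ be the characteristic function of the generator $0\times F^2$, and put
\[
\mu:=\sum_e\mu_e-x_0\chi .
\]
Then $\widehat{\mu}=\mu$ and $\mu(0,0)=x_0q^d$. For $v\ne0$, exactly one $e$ satisfies $e\cdot v=0$,
so $\mu(0,v)=0$. For $u=se\ne0$, the value $\mu(u,v)=\mu_0(s,e\cdot v)$ is $0$ or $1$, and it is $0$
unless $u\cdot v\ne0$ and $\Tr(u\cdot v)=0$.

By Lemma \ref{lemma-fourier}, $\mu$ defines a tight set with parameter $x_0q^d$. It misses the
quadric $u\cdot v=0$, a $\Q(3,q^d)$, whose lines of one regulus are $q^d+1$ pairwise disjoint
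generators of $\Q(4d-1,q)$. Adding $j$ of them gives the parameter $x$ and leaves at least two unused.
\end{proof}

\end{document}
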